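\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\Fq}{{\bf F}_q}

\begin{document}

\title[Frobenius for almost all complete intersections]{On the Frobenius
action for almost all complete intersections over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
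\begin{abstract}
We show that over any finite field, almost every smooth complete
intersection of large, comparable degrees is ordinary up to an error of
lower order than its middle Betti number.  Frobenius on its crystalline
cohomology then differs by a map of small rank from one whose Newton and
Hodge polygons coincide.  For a fixed relative error, the proportion of
exceptions is exponentially small in the number of coefficients of the
equations.  The first assertion holds inside any smooth projective
variety.  The main tool is a Bertini theorem over finite fields for the
dimensions of coherent cohomology groups.
\end{abstract}
\maketitle

\section{Introduction}

Fix a finite field $\Fq$ with $q=p^a$ elements, and let $X\subseteq{\bf
P}^n$ be a smooth variety of dimension $w=n-r\geq 1$ cut out by $r$ forms
over $\Fq$.  The one nontrivial factor of the zeta function of $X$ comes
from the action of Frobenius on its middle cohomology.  The Newton polygon
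of this factor is bounded below by the Hodge polygon.  This is due to
Dwork \cite{DW} for hypersurfaces and to Mazur \cite{MA1,MA2} in general;
Adolphson and Sperber \cite{AS} extended Dwork's method to all complete
intersections.  Our subject is how nearly a typical $X$ attains the bound.

For a smooth projective variety $X$ over a perfect field of characteristic
$p$, let $B^i_X=d\Omega^{i-1}_X$ be the sheaf of locally exact $i$-forms
and put
\[ \delta(X)=\sum_{i,j}\dim H^j(X,B^i_X). \]
We call $\delta(X)$ the {\it defect\/} of $X$.  It vanishes exactly when $X$
is ordinary in the sense of Bloch and Kato \cite{BLK}, and for a complete
intersection in ${\bf P}^n$ this means that the two polygons coincide.  The
defect bounds the corank of the Hasse-Witt matrix and of its analogues at
the other vertices of the Hodge polygon (see section 6).  For a curve it
is twice the $a$-number.  If the degrees of the equations are of order $d$,
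then the middle Betti number is of order $d^n$, and $\delta(X)$ can be of
this order too.

Illusie \cite{IL} proved that the generic complete intersection in ${\bf
P}^n$ is ordinary, following Koblitz's work \cite{KO} on the Hasse-Witt
matrix.  This says little about a fixed finite field.  The Hasse-Witt
determinant is a polynomial in the coefficients whose degree is of order
$d^n$, so its nonvanishing as a polynomial does not prevent it from
vanishing at every $\Fq$-point.  Counting its zeros with multiplicity, as in
\cite{DKSS}, bounds the average corank only by $O(d^n/q)$.

Statistics over a fixed field have mostly been studied for curves.  Cais,
Ellenberg, and Zureick-Brown \cite{CEZ} gave a random model and compared it
with data for plane and hyperelliptic curves.  Exact results are known for
hyperelliptic curves in characteristic three \cite{GTW} and for certain
Artin-Schreier and superelliptic families \cite{SA}.  Re \cite{RE} showed
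that the Hasse-Witt matrix of every curve of genus $g$ has rank at least
about $2g/(p^2+p)$.  As far as we know, it had not been shown in any odd
characteristic that a typical plane curve over a fixed finite field has
$a$-number $o(g)$.

We prove the corresponding assertion for all $p$ and $q$, in every
dimension, and at every vertex.  Let $Y$ be a smooth, projective,
geometrically connected variety of dimension $n$ over a finite field $k$,
with a very ample line bundle $\OO(1)$.  We do not assume that $Y$ is
ordinary.  Fix $1\leq r<n$ and $0<\kappa\leq 1$.

\begin{theorem}\label{main}
There are constants $C,c>0$, depending only on $Y$, $\OO(1)$, $r$, and
$\kappa$, with the following property.  Let $\Fq$ be any finite extension of
$k$, let $d\geq 2$ and $d_1,\dots,d_r$ be integers with $\kappa d\leq
d_i\leq d$, and let
\[ Cd^{-1/2}(\log d)^2\leq\epsilon\leq 1. \]
Among all $(f_1,\dots,f_r)\in\bigoplus_i H^0(Y_{\Fq},\OO(d_i))$, the
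proportion whose zero scheme $X$ is smooth of codimension $r$ and satisfies
$\delta(X)>\epsilon d^n$ is at most
\[ q^{-c(\epsilon^2d)^n}. \]
\end{theorem}

For fixed $q$ and large $d$, the proportion of tuples defining a smooth $X$
is bounded away from zero (Poonen \cite{PO}, Bucur-Kedlaya \cite{BUK}).
Taking $\epsilon$ as small as possible therefore gives the following.

\begin{corollary}\label{almostall}
Fix $q$.  The proportion of smooth $X$ satisfying
\[ \delta(X)\leq Cd^{\,n-1/2}(\log d)^2 \]
tends to $1$ as $d\to\infty$.  In particular, almost all smooth plane curves
of genus $g$ over $\Fq$ have $a$-number $O(g^{3/4}(\log g)^2)$.
\end{corollary}

For $Y={\bf P}^n$ this translates into a statement about Frobenius.  Let
$W$ be the ring of Witt vectors of $\Fq$ and $\sigma$ its Frobenius
automorphism.  Let $\phi$ be the $\sigma$-linear Frobenius of $H=H^w_{\rm
cris}(X/W)$, and put $h_i=\dim H^{w-i}(X,\Omega^i_X)$.  The {\it Hodge
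slopes\/} of an injective semilinear endomorphism of $H$ are the $p$-adic
ordinals of its elementary divisors.

\begin{theorem}\label{frob}
Let $Y={\bf P}^n$ and fix $q$.  For a suitable constant $C$, put
$R=Cd^{\,n-1/2}(\log d)^2$.  The following hold for a proportion of smooth
$X$ that tends to $1$ as $d\to\infty$. \\
{\bf (a)} There is a $\sigma$-linear endomorphism $\phi'$ of $H$ such that
$\phi-\phi'$ has rank at most $R$ and the Newton and Hodge polygons of
$\phi'$ both equal the Hodge polygon of $X$. \\
{\bf (b)} For every integer $\nu\geq 1$ and real $t$, the number of Hodge
slopes of $\phi^\nu$ that are less than $\nu t$ differs from $\sum_{i<t}h_i$
by at most $\nu R$. \\
{\bf (c)} If $\alpha$ is an eigenvalue of $\phi^a$ and ${\rm ord}_q\,\alpha$
is not an integer, then its eigenspace has dimension at most $aR$.
\end{theorem}

{\it Remark}.  By Katz \cite[section 1.4]{KA}, the Newton polygon of $\phi$
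is the limit as $\nu\to\infty$ of the Hodge polygons of the $\phi^\nu$ with
slopes divided by $\nu$.  Part (b) says that these approximations are
asymptotic to the Hodge polygon as long as $\nu=o(d^{1/2}/(\log d)^2)$.  We
are not able to pass to the limit.  Thus we do not prove that the Newton
polygon itself is usually near the Hodge polygon, nor that a positive
proportion of $X$ are ordinary.  Neither follows formally from a bound on
the defect: a supersingular abelian variety can have $a$-number one.

The idea of the proof is to enlarge the supply of scalars.  A pencil
$f+uf'$ with $u\in\Fq$ has too few members for a degree count to be useful.
We let $u$ be a polynomial of small degree instead.  The resulting
varieties are cut out, by the graphs of the various $u$, from a single
variety in a ${\bf P}^1$-bundle over $Y$.  The degree count survives, with
an error that measures the intersections of the graphs.  Averaging over
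$f+uf'$ with $f$ random goes back to Poonen \cite{PO}.  His sieve does not
apply here, since the defect, like irreducibility \cite{CP}, is not
determined by conditions at closed points.

The paper is arranged as follows.  Section 2 introduces complexes that
depend polynomially on a section of a vector bundle.  The basic inequality
is proved in section 3, and section 4 derives from it a general Bertini
theorem (Theorem \ref{bertini}).  In section 5 we apply this to the sheaves
$B^i_X$ and obtain Theorem \ref{main}.  Section 6 contains the proof of
Theorem \ref{frob}.  The semilinear algebra needed there is placed in an
appendix.

\section{Graded complexes}

In this section and the next, $k$ is any perfect field and $K$ is an
algebraic extension of $k$.  The variety $Y$ is smooth, projective, and
geometrically connected of dimension $n\geq 1$.  For a bounded complex
$\cM$ of coherent sheaves on a projective $K$-scheme, let $h(\cM)$ be the
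sum of the dimensions of its hypercohomology groups.  In a short exact
sequence of complexes, each of the three values of $h$ is at most the sum
of the other two.

Fix vector bundles $\cE_1,\dots,\cE_r$ on $Y$ and put
\[ \cA={\rm Sym}(\cE_1^\vee\oplus\dots\oplus\cE_r^\vee). \]
We grade $\cA$ by ${\bf Z}^r$, the degree of $\cE_i^\vee$ being the $i$-th
basis vector.  A {\it graded bundle\/} is a graded $\cA$-module that is,
locally on $Y$, a finite sum of shifts $\cA(-\alpha)$, $\alpha\in{\bf Z}^r$.
The submodules generated in total degree at most $j$ filter a graded
bundle, and the quotients are finite sums of modules
\begin{equation}\label{pieces}
\cG\otimes\cA(-\alpha),\qquad\text{$\cG$ a vector bundle on $Y$.}
\end{equation}

Let $\pi:Z\to Y$ be a morphism, let $\cL_1,\dots,\cL_r$ be line bundles on
$Z$, and let $s=(s_i)$ with $s_i\in H^0(Z,\pi^*\cE_i\otimes\cL_i)$.  Then
$s$ defines a homomorphism of graded algebras
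$\pi^*\cA\to\bigoplus_{\alpha\in{\bf Z}^r}\cL^\alpha$, where
$\cL^\alpha=\bigotimes_i\cL_i^{\alpha_i}$.  For a graded $\cA$-module $\cM$
define
\[ \cM_s=\biggl(\pi^*\cM\otimes_{\pi^*\cA}\bigoplus_\alpha
\cL^\alpha\biggr)_0. \]
Where the $\cL_i$ are trivialized, $s$ is a map to ${\rm Spec}\,\cA$ and
$\cM_s$ is the ordinary pullback of $\cM$.  The construction is compatible
with pullback in $Z$, is right exact, and is exact on sequences of graded
bundles.  It takes (\ref{pieces}) to $\pi^*\cG\otimes\cL^{-\alpha}$.

The main case is $Z=Y_K$ and $\cL_i=\OO(e_i)$.  For $e\in{\bf Z}^r$ put
\[ S_e(K)=\bigoplus_{i=1}^r H^0(Y_K,\cE_i(e_i)). \]
For $D\in{\bf Z}$ we write $e-D=(e_1-D,\dots,e_r-D)$.

Now fix a bounded complex $\cP$ of graded bundles.  For $s\in S_e(K)$ we
abbreviate
\[ h(s)=h(\cP_s). \]
This number is unchanged when $K$ is enlarged.  The letter $C$ will denote
positive constants, not always the same, that depend only on $Y$, $\OO(1)$,
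and the bundles and complexes that have been fixed.  They never depend on
$K$, $d$, $e$, or $s$.

\begin{lemma}\label{size}
Let $d\geq 1$, $e\in[0,d]^r$, $s\in S_e(K)$, and $|t|\leq d$. \\
{\bf (a)} If $V$ is the divisor of a nonzero $v\in H^0(Y_K,\OO(D))$, where
$0\leq D\leq d$, then $h(\cP_s(t)|_V)\leq CDd^{n-1}$. \\
{\bf (b)} One has $|h(\cP_s(t))-h(\cP_s)|\leq C|t|d^{n-1}$.
\end{lemma}

{\it Proof}.  In (a) we may assume $D\geq 1$.  By (\ref{pieces}) it is
enough to bound $h(\cG(j)|_V)$ for a fixed vector bundle $\cG$ and $|j|\leq
Cd$.  By Serre's vanishing and duality theorems, $h^i(\cG(j))$ is bounded
independently of $j$ for $0<i<n$.  Moreover, for $j\gg 0$ and for $j\ll 0$,
each of $h^0(\cG(j))$ and $h^n(\cG(j))$ is a polynomial in $j$ of degree at
most $n$.  Multiplication by $v$ is injective on $H^0$ and surjective on
$H^n$.  Hence
\begin{align*}
h(\cG(j)|_V)&\leq h^0(\cG(j))-h^0(\cG(j-D))+h^n(\cG(j-D))-h^n(\cG(j))+C\\
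&\leq CDd^{n-1}.
\end{align*}
Part (b) follows from (a), applied to any nonzero section of $\OO(|t|)$.

\begin{lemma}\label{compare}
Let $\cQ$ and $\cQ'$ be bounded complexes of graded bundles that are
homotopy equivalent over a nonempty open subset of $Y$.  For $d$ large,
$e\in[0,d]^r$, and $s\in S_e(K)$,
\[ h(\cQ_s)\leq h(\cQ'_s)+Cd^{n-1}. \]
\end{lemma}

{\it Proof}.  The homomorphisms of degree zero between two graded bundles
form a vector bundle on $Y$.  We can therefore clear denominators in the
two equivalences and in a homotopy between their composite and the
identity.  This gives an $l\geq 0$ and a nonzero $v\in H^0(Y,\OO(l))$ such
that $v^2:\cQ\to\cQ\otimes\OO(2l)$ factors, up to homotopy, through
$\cQ'\otimes\OO(l)$.  The map induced by $v^2$ on the hypercohomology of
$\cQ_s$ thus has rank at most $h(\cQ'_s(l))$.  Its kernel has dimension at
most $Cd^{n-1}$ by Lemma \ref{size}(a).  Now apply Lemma \ref{size}(b) to
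$\cQ'$.

\section{Pencils with polynomial parameter}

\begin{proposition}\label{pencil}
There is a constant $C_1\geq 1$ with the following property.  Let $d\geq 1$,
$D\geq 0$, and $m\geq 1$ be integers with $mD\leq d$.  Let $e\in[D,d]^r$,
$s\in S_e(K)$, and $s'\in S_{e-D}(K)$.  Let $u_1,\dots,u_m$ be distinct
elements of $H^0(Y_K,\OO(D))$.  Then
\begin{equation}\label{basic}
\frac1m\sum_{j=1}^m h(s+u_js')\leq h^*+C_1\biggl(\frac{d^n}{m}+mDd^{n-1}\biggr),
\end{equation}
where one may take either \\
{\bf (a)} $h^*=h(s+u_0s')$ for any $u_0\in H^0(Y_K,\OO(D))$, or \\
{\bf (b)} $h^*=h(s')$.
\end{proposition}

{\it Proof}.  Let $\pi:Z={\rm Proj}\,{\rm Sym}(\OO\oplus\OO(-D))\to Y_K$,
and let $\cH$ be the tautological line bundle.  A twist $(t)$ on $Z$ will
mean a twist by $\pi^*\OO(t)$.  The two summands give sections $\lambda$ of
$\cH$ and $z$ of $\cH(D)$, which are homogeneous coordinates on the fibers.
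Consider the sections of $\pi$
\[ \Gamma_u=\{z=u\lambda\}\quad(u\in H^0(Y_K,\OO(D))),\qquad
\Gamma_\infty=\{\lambda=0\}, \]
each of which we identify with $Y_K$.  We have
\[ \OO(\Gamma_u)\cong\cH(D),\quad\cH|_{\Gamma_u}\cong\OO,\qquad
\OO(\Gamma_\infty)\cong\cH,\quad\cH|_{\Gamma_\infty}\cong\OO(-D). \]
The $i$-th component of $\lambda s+zs'$ is a section of
$\pi^*\cE_i\otimes\cH(e_i)$.  So we may form the complex of vector bundles
$\cN=\cP_{\lambda s+zs'}$ on $Z$, and
\[ \cN|_{\Gamma_u}\cong\cP_{s+us'},\qquad
\cN|_{\Gamma_\infty}\cong\cP_{s'}. \]

The terms of $\cN$ are filtered by bundles $\pi^*\cG(-\alpha\cdot
e)\otimes\cH^{b}$, where $b=-\sum_i\alpha_i$ and $(\cG,\alpha)$ runs over a
fixed finite list.  Up to shift, $R\pi_*\cH^b$ is a sum of $|b+1|$ line
bundles $\OO(jD)$ with $|j|\leq|b|$.  It follows that
\begin{equation}\label{total}
h(\cN(t))\leq Cd^n\quad\text{for $|t|\leq d$.}
\end{equation}

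Put $\Gamma^{(j)}=\Gamma_{u_1}+\dots+\Gamma_{u_j}$ and
$\Gamma=\Gamma^{(m)}$.  We estimate $h(\cN|_\Gamma)$ from both sides.  The
divisors $\Gamma^{(j-1)}$ and $\Gamma_{u_j}$ on the smooth variety $Z$ have
no common component, so there is an exact sequence
\[ 0\to\OO_{\Gamma^{(j)}}\to\OO_{\Gamma^{(j-1)}}\oplus\OO_{\Gamma_{u_j}}
\to\OO_{V_j}\to 0. \]
Here $V_j\subseteq\Gamma_{u_j}$ is the divisor of $\prod_{i<j}(u_j-u_i)$, a
nonzero section of $\OO((j-1)D)$.  Tensoring with $\cN$ and using Lemma
\ref{size}(a), we get
\[ h(\cN|_{\Gamma^{(j-1)}})+h(s+u_js')\leq
h(\cN|_{\Gamma^{(j)}})+CmDd^{n-1}. \]
Summing over $j$ gives
\begin{equation}\label{lower}
\sum_{j=1}^m h(s+u_js')\leq h(\cN|_\Gamma)+Cm^2Dd^{n-1}.
\end{equation}
On the other hand,
\begin{equation}\label{upper}
h(\cN|_\Gamma)\leq h(\cN)+h(\cN\otimes\OO(-\Gamma)),
\end{equation}
and the right-hand side depends only on the linear equivalence class of
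$\Gamma$.

In case (a), use $\OO(-\Gamma)\cong\OO(-m\Gamma_{u_0})$.  Removing the $m$
copies of $\Gamma_{u_0}$ one at a time gives
\[ h(\cN\otimes\OO(-\Gamma))\leq
h(\cN)+\sum_{j=0}^{m-1}h(\cP_{s+u_0s'}(-jD)). \]
In case (b), use $\OO(-\Gamma)\cong\OO(-m\Gamma_\infty)(-mD)$.  In the same
way,
\[ h(\cN\otimes\OO(-\Gamma))\leq
h(\cN(-mD))+\sum_{j=0}^{m-1}h(\cP_{s'}((j-m)D)). \]
By (\ref{total}) and Lemma \ref{size}(b), in either case
\[ h(\cN\otimes\OO(-\Gamma))\leq mh^*+Cd^n+Cm^2Dd^{n-1}. \]
Together with (\ref{total}), (\ref{lower}), and (\ref{upper}), this proves
(\ref{basic}).

\section{A Bertini theorem for cohomology}

From now on $k$ is finite and $\Fq$ is a finite extension of $k$.  Put
\[ \eta(e)=\min\{h(s)\mid s\in S_e(\bar{k})\}. \]
A finite linear projection of $Y_{\bar k}$ onto ${\bf P}^n$ shows that
\begin{equation}\label{sections}
\dim H^0(Y,\OO(D))\geq\binom{D+n}{n}\quad\text{for $D\geq 0$.}
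\end{equation}
We first find one section over $\Fq$ that is nearly as good as the best
section over $\bar{k}$.

\begin{proposition}\label{descent}
Let $d$ be large, let $l=\lceil\log_2d\rceil$, and let $e\in[l,d]^r$.  There
exists $s\in S_e(\Fq)$ such that
\[ h(s)\leq\eta(e-l)+C_2d^{\,n-1/2}(\log d)^2. \]
Neither $C_2$ nor the lower bound for $d$ depends on $q$.
\end{proposition}

{\it Proof}.  Let $K$ be the smallest extension of $\Fq$ with more than
$C_1d^n$ elements.  Its degree $b$ over $\Fq$ is at most $C\log d$.  We
claim that $\eta(e-l)$ is attained on $S_{e-l}(K)$.  Choose $s^0\in
S_{e-l}(\bar{k})$ attaining it, and write $s^0$ in a basis of $S_{e-l}(k)$.
Let $s'$ be one of the basis vectors and $x$ its coefficient.  Apply
Proposition \ref{pencil}(a) over $\bar{k}$ to $s^0$ and $s'$, with $D=0$,
$u_0=0$, and the $u_j$ running over $K-x$.  The error term in (\ref{basic})
is less than $1$.  Since $h$ takes integer values, we can replace $x$ by an
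element of $K$ without increasing $h$.  Doing this for each coefficient
proves the claim.

We may thus write $s^0=\sum_{j=1}^b\theta_js^j$ with $\theta_j\in K$ and
$s^j\in S_{e-l}(\Fq)$.  Put $m=\lceil d^{1/2}\rceil$.  Then $ml\leq d$, and
by (\ref{sections}) there is a set $U\subseteq H^0(Y_{\Fq},\OO(l))$ with $m$
elements.  For these values of $m$ and $D=l$, the error term in
(\ref{basic}) is
\[ \Delta=C_1(d^n/m+mld^{n-1})\leq Cd^{\,n-1/2}\log d. \]
Proposition \ref{pencil}(b), with $s=0$ and $s'=s^0$, provides $v\in U$
such that
\[ h\biggl(\sum_{j=1}^b(\theta_jv)s^j\biggr)=h(vs^0)\leq h(s^0)+\Delta. \]
By Proposition \ref{pencil}(a), with $s'=s^1$ and $u_0=\theta_1v$, we can
replace the coefficient $\theta_1v$ by an element of $U$ while increasing
$h$ by at most $\Delta$.  Treat $\theta_2v,\dots,\theta_bv$ in turn in the
same way.  The result is an $s\in S_e(\Fq)$ with $h(s)\leq
\eta(e-l)+(b+1)\Delta$, as required.

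\begin{theorem}\label{bertini}
There are constants $C,c>0$, independent of $q$, with the following
property.  Let $d\geq 2$, $Cd^{-1/2}(\log d)^2\leq\epsilon\leq 1$, and
$e\in[\epsilon^2d,d]^r$.  Suppose that $\eta(e-t)\leq\eta$ for all integers
$t$ with $0\leq t\leq\epsilon^2d$.  Then the proportion of $s\in S_e(\Fq)$
such that
\begin{equation}\label{bad}
h(s)>\eta+\epsilon d^n
\end{equation}
is at most $q^{-c(\epsilon^2d)^n}$.
\end{theorem}

{\it Proof}.  By taking $C$ large we may assume that $d$ is large and that
$\epsilon^2d\geq(\log d)^4$.  Put
\[ m=\lceil 4C_1/\epsilon\rceil,\qquad D=\lfloor\epsilon d/(4C_1m)\rfloor. \]
Then $mD\leq d$ and
\begin{equation}\label{choice}
\frac{\epsilon^2d}{40C_1^2}\leq D\leq\frac{\epsilon^2d}{16},\qquad
C_1\biggl(\frac{d^n}{m}+mDd^{n-1}\biggr)\leq\frac{\epsilon d^n}{2}.
\end{equation}
We also have $D+\lceil\log_2d\rceil\leq\epsilon^2d$.  If $C\geq 4C_2$,
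Proposition \ref{descent} therefore gives $s'\in S_{e-D}(\Fq)$ with
$h(s')\leq\eta+\epsilon d^n/4$.

Fix any $s\in S_e(\Fq)$.  By Proposition \ref{pencil}(b) and (\ref{choice}),
the average of $h(s+us')$ over any $m$ distinct elements $u$ of
$H^0(Y_{\Fq},\OO(D))$ is at most $\eta+3\epsilon d^n/4$.  So there are fewer
than $m$ values of $u$ for which $s+us'$ satisfies (\ref{bad}).

If $s$ and $u$ are chosen independently and uniformly, then $s+us'$ is
uniformly distributed in $S_e(\Fq)$.  By (\ref{sections}), the proportion
in question is thus at most $mq^{-D^n/n!}$.  Finally, $m\leq 5C_1d^{1/2}$ and
$D\geq(\log d)^4/(40C_1^2)$, so $m\leq q^{D^n/(2\cdot n!)}$ for large $d$.
The theorem now follows from the lower bound for $D$ in (\ref{choice}).

\section{The sheaves of exact forms}

To apply Theorem \ref{bertini} we need a single complex $\cP$ that computes
$\delta(X)$ for equations of all degrees.  This is possible once the
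degrees are fixed modulo $p$.  Fix $c_1,\dots,c_r\in\{0,\dots,p-1\}$, let
$F$ be the absolute Frobenius of $Y$, and take
\[ \cE_i=F_*\OO(c_i). \]
The formation of $F_*$ commutes with algebraic extension of $k$.  By the
projection formula, $\cE_i(e_i)=F_*\OO(pe_i+c_i)$.  Elements $s\in S_e(K)$
therefore correspond bijectively to tuples $(f_1,\dots,f_r)$ on $Y_K$ of
degrees
\[ d_i=pe_i+c_i. \]
Let $X_s$ denote the zero scheme of the tuple corresponding to $s$.

Put $T={\rm Spec}\,\cA$, and let $\cY={\rm Spec}(F_*\OO_Y\otimes\cA)\to T$ be
the base change of $F:Y\to Y$.  This map is finite, flat, and radicial of
degree $p^n$.  Its relative de Rham complex is
$F_*\Omega^\bullet_Y\otimes\cA$.  The identity of $\cE_i$ is a homogeneous
section $\tau_i$ of $\cE_i\otimes\cA$, and it becomes a function on $\cY$
when $\OO(1)$ is locally trivialized.  The ideal generated by the $\tau_i$
and $d\tau_i$ does not depend on the trivialization.  Set
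\[ \cW^\bullet=(F_*\Omega^\bullet_Y\otimes\cA)/(\tau_1,\dots,\tau_r,
d\tau_1,\dots,d\tau_r),\qquad\cB^j=d\cW^{j-1}. \]
These are coherent graded $\cA$-modules.  Specialization at $s$ takes
$\tau_i$ to $f_i$, so by right exactness
\begin{equation}\label{derham}
\cW^\bullet_s=F_*\Omega^\bullet_{X_s}.
\end{equation}

The module $\cB=\bigoplus_j\cB^j$ has a finite resolution $\cP$ by graded
bundles.  Indeed, every coherent graded module is a quotient of a finite
sum of modules $\OO(-j)\otimes\cA(-\alpha)$.  Since $T$ is regular, a high
enough syzygy is locally projective, and it is then a graded bundle by the
graded form of Nakayama's lemma.  We use this $\cP$ to define $h(s)$ and
$\eta(e)$.

\begin{proposition}\label{universal}
If $X_s$ is smooth of codimension $r$, then $h(s)=\delta(X_s)$.
\end{proposition}

{\it Proof}.  Write $X=X_s$.  We show that $\cP_s$ is a resolution of
$\cB_s$, and that $\cB^j_s$ maps isomorphically onto $B^j_X$ under
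(\ref{derham}).  Both assertions are local.  Extend scalars to $K$, fix a
point $y\in Y$, and trivialize $\OO(1)$ near $y$, so that $s$ becomes a
section of $T\to Y$.  Let $A$ be the local ring of $T$ at $s(y)$.  The
$p$-th power of a function on $\cY$ is a function on $T$, so
$\tau_i^p=N_i$ with $N_i\in A$.  Since $F^*s^*N_i=f_i^p$, we have
$s^*N_i=f_i$.  If $y\notin X$, some $\tau_i$ is a unit over $A$.  Then
$\cW^\bullet\otimes A=0$ and there is nothing to prove.

Suppose $y\in X$.  Choose functions $x_{r+1},\dots,x_n$ near $y$ whose
differentials, together with $df_1,\dots,df_r$, form a basis for
$\Omega^1_Y$ at $y$.  Sending $\xi_i$ to $\tau_i$ for $i\leq r$ and to
$x_i\otimes 1$ for $i>r$ defines a homomorphism
\[ \frac{A[\xi_1,\dots,\xi_n]}{(\xi_1^p-N_1,\dots,\xi_r^p-N_r,\,
\xi_{r+1}^p-x_{r+1},\dots,\xi_n^p-x_n)}\longrightarrow\OO_\cY\otimes A. \]
It is finite and radicial.  It is also unramified, by the choice of the
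$x_i$, because the fiber of $\cY$ over $s(y)$ is the fiber of $F$ over $y$.
Hence it is surjective.  Both sides are free of rank $p^n$ over $A$, so it
is an isomorphism.

Put $\bar{A}=A/(N_1,\dots,N_r)$.  It follows that $\cW^\bullet\otimes A$ is
the de Rham complex of
\[ \bar{A}[\xi_{r+1},\dots,\xi_n]/(\xi_{r+1}^p-x_{r+1},\dots,\xi_n^p-x_n) \]
over $\bar{A}$.  This is the base change of $F_*\Omega^\bullet_{{\bf
A}^{n-r}}$ along ${\bf F}_p[x_{r+1},\dots,x_n]\to\bar{A}$.  By the Cartier
isomorphism, the images and cokernels of the differentials of
$F_*\Omega^\bullet_{{\bf A}^{n-r}}$ are locally free.  So $\cB^j\otimes A$
is a free $\bar{A}$-module and a direct summand of $\cW^j\otimes A$, which
gives $\cB^j_s=B^j_X$ at $y$.

The ring $\OO_{Y,y}$ is the quotient of the regular local ring $A$ by a
regular sequence, and $f_1,\dots,f_r$ is a regular sequence in $\OO_{Y,y}$.
Thus $N_1,\dots,N_r$ is a regular sequence in $A$, and its Koszul complex
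shows that ${\rm Tor}_i^A(\bar{A},\OO_{Y,y})=0$ for $i>0$.  Hence $\cP_s$
resolves $\cB_s$ at $y$.

The next step uses the main theorem of Illusie \cite{IL}: for any $r<n$ and
any positive degrees $d_1,\dots,d_r$, there is a smooth complete
intersection $X'\subseteq{\bf P}^n$ over $\bar{\bf F}_p$ of that multidegree
with $\delta(X')=0$.

\begin{proposition}\label{generic}
For $d$ large and $e\in[1,d]^r$, one has $\eta(e)\leq Cd^{n-1}$.
\end{proposition}

{\it Proof}.  We work over $\bar{k}$.  Choose a finite linear projection
$\rho:Y\to{\bf P}^n$ that is \'etale on a nonempty affine open set $U$.  (It
suffices that the center avoid $Y$ and one of its embedded tangent
spaces.)  Let $\cE'_i$, $\cA'$, $\cB'$, and $\cP'$ be the objects
constructed above for ${\bf P}^n$.  By Illusie's theorem and Proposition
\ref{universal}, there is a section $s'$ of degree $e$ on ${\bf P}^n$ with
$h(\cP'_{s'})=0$.

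The natural maps $\rho^*\cE'_i\to\cE_i$ induce a graded homomorphism
$\cA\to\rho^*\cA'$.  They carry $\rho^*s'$ to some $s\in S_e(\bar{k})$.
Consider the complexes of graded bundles over $\rho^*\cA'$
\[ \cQ=\cP\otimes_\cA\rho^*\cA',\qquad\cQ'=\rho^*\cP'. \]
Their specializations at $\rho^*s'$ are $\cP_s$ and $\rho^*(\cP'_{s'})$.
Since $F_*$ and $\Omega^\bullet$ commute with \'etale pullback, over $U$ the
map $\cA\to\rho^*\cA'$ is an isomorphism that identifies $\cB$ with
$\rho^*\cB'$.  So over $U$ the complexes $\cQ$ and $\cQ'$ are graded
projective resolutions of the same module, and they are homotopy
equivalent.  Lemma \ref{compare} gives
\[ h(s)\leq h(\rho^*(\cP'_{s'}))+Cd^{n-1}
=h(\cP'_{s'}\otimes\rho_*\OO_Y)+Cd^{n-1}. \]
The sheaf $\rho_*\OO_Y$ is a vector bundle.  On an open set where it is
trivial, $\cP'\otimes\rho_*\OO_Y$ is a sum of copies of $\cP'$.  A second
application of Lemma \ref{compare}, this time on ${\bf P}^n$, gives
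$h(\cP'_{s'}\otimes\rho_*\OO_Y)\leq Cd^{n-1}$.  Note that we did not need
$X_s$ to be smooth.

{\it Proof of Theorem $\ref{main}$}.  There are finitely many possibilities
for the residues $c_i$ of the $d_i$ modulo $p$, so we may fix them and write
$d_i=pe_i+c_i$.  By taking $C$ large we may assume that $d$ is large.  Put
$\epsilon'=(\kappa/2p)^{1/2}\epsilon$.  Then $\epsilon'\leq\epsilon/2$, and
$e_i-t\geq 1$ whenever $0\leq t\leq\epsilon'^2d$.  For such $t$, Proposition
\ref{generic} gives $\eta(e-t)\leq\epsilon d^n/2$.  Apply Theorem
\ref{bertini} with $\epsilon'$ in place of $\epsilon$ and $\eta=\epsilon
d^n/2$.  It shows that the proportion of $s$ with $h(s)>\epsilon d^n$ is at
most $q^{-c(\epsilon'^2d)^n}$.  By Proposition \ref{universal}, this is the
required bound.

{\it Remark}.  Exceptions do occur, so for fixed small $\epsilon$ the order
$d^n$ of the exponent in Theorem \ref{main} cannot be improved.  Let $n\geq
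2$, $p\nmid d$, and $f=x_0^d+\dots+x_n^d$.  Frobenius acts on
$H^{n-1}(X,\OO_X)=H^n({\bf P}^n,\OO(-d))$ by $\xi\mapsto f^{p-1}\xi^p$.  It
kills the basis monomial $x^{-u}$ ($u_i\geq 1$, $\sum u_i=d$) whenever
$\sum_i\lfloor pu_i/d\rfloor\leq p-2$.  This holds if $pu/d$ is close to
$(p-2,0,\dots,0)+\frac{2}{n+1}(1,\dots,1)$.  Thus $\delta(X)$ is at least a
positive constant times $d^n$ for large $d$, while the space of forms of
degree $d$ has dimension $O(d^n)$.

\section{Frobenius action and Hodge polygons}

Let $X\subseteq{\bf P}^n$ be a smooth complete intersection of dimension $w$
over $\Fq$.  Its crystalline cohomology is torsion-free and its Hodge
spectral sequence degenerates \cite{DE}.  On $H/pH=H^w_{\rm dR}(X)$ we have
the Hodge filtration ${\rm Fil}^i$ and the conjugate filtration ${\rm
Con}_i$, the latter being the image of $H^w(X,\tau_{\leq
i}\Omega^\bullet_X)$.  We use Mazur's theorem in the following form
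(\cite{MA2}, \cite[Theorem 8.26]{BO}).  If $M^i=\phi^{-1}(p^iH)$, then the
image of $M^i$ in $H/pH$ is ${\rm Fil}^i$, and the image of
$p^{-i}\phi(M^i)$ is ${\rm Con}_i$.

By the theory of elementary divisors, $H$ has a basis in which
\begin{equation}\label{cartan}
H=H_0\oplus\dots\oplus H_w,\qquad H_i=W^{h_i},\qquad\phi=g\mu\sigma.
\end{equation}
Here $\sigma$ acts on coordinates, $\mu$ is multiplication by $p^i$ on
$H_i$, and $g\in{\rm GL}(H)$.  Mazur's theorem identifies ${\rm Fil}^i$ with
the reduction of $\bigoplus_{j\geq i}H_j$, which accounts for the ranks.  It
identifies ${\rm Con}_i$ with the reduction of $g(\bigoplus_{j\leq i}H_j)$.
Let $g^{(i)}$ be the square submatrix of $g$ whose rows and columns belong
to $H_0,\dots,H_i$, and let $a_i$ be its corank modulo $p$.  Then
\[ a_i=\dim({\rm Con}_i\cap{\rm Fil}^{i+1}). \]
The reduction of $g^{(0)}$ is the Hasse-Witt matrix.

\begin{lemma}\label{coranks}
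One has $\sum_i a_i\leq\delta(X)$.
\end{lemma}

{\it Proof}.  There is an exact sequence of complexes
\[ 0\to\tau_{\leq i}\Omega^\bullet_X\to\Omega^\bullet_X/\Omega^{\geq
i+1}_X\to B^{i+1}_X[-i]\to 0. \]
An element of ${\rm Con}_i\cap{\rm Fil}^{i+1}$ comes from a class in
$H^w(X,\tau_{\leq i}\Omega^\bullet_X)$ that vanishes in the cohomology of
the middle term.  Hence $a_i\leq\dim H^{w-1-i}(X,B^{i+1}_X)$.

{\it Proof of Theorem $\ref{frob}$}.  By Corollary \ref{almostall} we may
assume that $2^w\delta(X)\leq R$.  Lemma \ref{coranks} and Proposition
\ref{perturb} below give a $\phi'$ such that $\phi-\phi'$ has rank at most
$R$ and such that, for every $\nu$, the Hodge slopes of $\phi'^\nu$ are the
numbers $\nu i$ with multiplicities $h_i$.  Part (a) follows from Katz's
description of the Newton polygon as a limit, recalled in section 1.

The identity
\[ \phi^\nu-\phi'^\nu=\sum_{j=0}^{\nu-1}\phi^j(\phi-\phi')\phi'^{\,\nu-1-j} \]
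shows that $\phi^\nu-\phi'^\nu$ has rank at most $\nu R$.  Part (b) now
follows from Lemma \ref{interlace} below.  Finally, by (a) all eigenvalues
of $\phi'^a$ have integral ${\rm ord}_q$.  For $\alpha$ as in (c), the map
$\phi'^a-\alpha$ is therefore invertible after extension of scalars, and it
differs from $\phi^a-\alpha$ by a map of rank at most $aR$.  This proves
(c).

\section{Appendix}

We prove here the two facts about matrices over $W$ that were used in
section 6.  Both proofs are standard; compare \cite[section 1]{KA}.  The rank
of a matrix over $W$ means its rank over the fraction field.

\begin{proposition}\label{perturb}
Let $\phi=g\mu\sigma$ be as in $(\ref{cartan})$, and let $a_i$ be the corank
of $g^{(i)}$ modulo $p$.  There is $g'\in{\rm GL}(H)$ such that \\
{\bf (a)} $g-g'$ has rank at most $2^w\sum_ia_i$, and \\
{\bf (b)} for all $\nu\geq 1$, the map $(g'\mu\sigma)^\nu$ has the same
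elementary divisors as $\mu^\nu$.
\end{proposition}

{\it Proof}.  We modify the diagonal blocks of $g$ in order, so as to make
each leading submatrix $g'^{(i)}$ invertible.  Suppose this has been done
for the blocks before the $i$-th, by a change of total rank $R_{i-1}$ (with
$R_{-1}=0$).  The $i$-th leading submatrix now has corank at most
$a_i+R_{i-1}$ modulo $p$.  The Schur complement in it of the preceding
leading submatrix has the same corank.  We can therefore make it invertible
by adding to the $i$-th diagonal block a matrix over $W$ of rank at most
$a_i+R_{i-1}$.  Thus $R_i\leq 2R_{i-1}+a_i$, which gives (a).

Let $I$ be the group of invertible matrices that are block lower triangular
modulo~$p$.  A matrix $\gamma$ with all $\gamma^{(i)}$ invertible factors as
$\gamma_-\gamma_+$, with $\gamma_-$ invertible and block lower triangular
and $\gamma_+$ block upper unipotent.  This applies to $g'$ and to all
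elements of $I$.  For $\nu\geq 0$, both $\mu^\nu\gamma_-\mu^{-\nu}$ and
$\mu^{-1}\gamma_+\mu$ lie in $I$, so
\[ \mu^\nu\gamma\mu=(\mu^\nu\gamma_-\mu^{-\nu})\,\mu^{\nu+1}\,
(\mu^{-1}\gamma_+\mu)\in I\mu^{\nu+1}I. \]
In particular $g'\mu\in I\mu I$.  Since $\sigma$ preserves $I$ and fixes
$\mu$, induction on $\nu$ shows that the matrix of $(g'\mu\sigma)^\nu$ lies
in $I\mu^\nu I$.  This gives (b).

\begin{lemma}\label{interlace}
Let $M$ and $M'$ be square matrices over $W$ whose difference has rank at
most $R$.  For every $t$, the numbers of elementary divisors of $M$ and of
$M'$ with $p$-adic ordinal less than $t$ differ by at most $R$.
\end{lemma}

{\it Proof}.  We may take $t$ to be a positive integer.  The number in
question for $M$ is the least number of generators of the image of $M$
modulo $p^t$.  This image lies in the sum of the images of $M'$ and $M-M'$,
and the second of these is generated by $R$ elements.  Over a discrete
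valuation ring, a submodule of a module with $j$ generators can be
generated by $j$ elements.  This gives one inequality, and the other follows
by symmetry.

\end{document}
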